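\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\title[Kuramoto-Sivashinsky with data of any regularity]
{Existence and analyticity for the Kuramoto-Sivashinsky equation with data of any regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\begin{abstract}
We determine, in every dimension and including all endpoints, the Fourier-Lebesgue spaces in which the periodic Kuramoto-Sivashinsky equation can be solved. If the space is not contained in $H^{-1}$, then every datum in it launches infinitely many global mild solutions of the mean-free equation, which remain in the space and are analytic at positive times. No smallness of the datum or of the torus is needed. This covers the Wiener spaces $Y^s$ for all $s<-1$, among them the critical space $Y^{-2}$, and hence every periodic distribution of mean zero. If the space is contained in $H^{-1}$, then all small data have solutions with the parabolic gain of regularity exactly when the space is critical or subcritical, with the single exception of $H^{-1}(\T^2)$. We also find the exact range of spaces in which the mean of the solution can be prescribed initially.
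\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{KS}
\phi_t+\Delta^2\phi+\Delta\phi+\tfrac12|\nabla\phi|^2=0,\qquad \phi(0)=\phi_0,
\end{equation}
on a torus $\T^n$ with arbitrary side lengths $L_1,\dots,L_n$. The equation goes back to work of Kuramoto and Tsuzuki on reaction-diffusion systems \cite{KT} and of Sivashinsky on flames \cite{Siv}. If $\PP$ denotes subtraction of the mean, then $\psi=\PP\phi$ obeys the closed equation
\begin{equation}\label{KSP}
\psi_t+\Delta^2\psi+\Delta\psi+\tfrac12\PP|\nabla\psi|^2=0,\qquad \psi(0)=\psi_0,
\end{equation}
which is equivalent to the vector form of the equation, satisfied by $\nabla\phi$.

Well-posedness for regular data is classical \cite{Tad}. Data with Fourier transform in a weighted Lebesgue space were treated on $\mathbb{R}^n$ by Biswas and Swanson \cite{BS}, pseudomeasure data in dimensions four to six by Miao and Yuan \cite{MY}, and data with gradient in the Wiener algebra or in $L^2(\T^2)$ by Ambrose and Mazzucato \cite{AM}. In one dimension, $\phi_0\in H^{-1}$ is known to be the threshold for smoothness of the solution map in related problems: see Pilod \cite{Pil} for the Kuramoto-Velarde equation, and Li, Zhang and Zhang \cite{LZZ} for the differentiated equation on an interval.

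Our starting point is the work of Ambrose, Lopes Filho and Nussenzveig Lopes \cite{ALN}; see also \cite{ALN2}. They construct analytic mild solutions of \eqref{KSP} for small data in the Wiener space $Y^{-1}$. They do the same in the pseudomeasure spaces $PM^s$, with $-\frac12<s<0$ if $n=1$ and $\frac12<s<1$ if $n=2$. Their solutions are global when all $L_i<2\pi$. They leave open how far the regularity can be lowered, and point to the critical spaces $Y^{-2}$ and $PM^{n-2}$.

We answer this question for all Fourier-Lebesgue spaces. There are three cases, which for the spaces of \cite{ALN} are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & Case I & Case II & Case III\\ \hline
$Y^s$, $n\ge1$ & $s\ge-1$ & $s<-1$ & none\\
$PM^s$, $n=1,2$ & $s>\frac n2-1$ & $s\le\frac n2-1$ & none\\
$PM^s$, $n\ge3$ & $s\ge n-2$ & $s\le\frac n2-1$ & $\frac n2-1<s<n-2$
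\end{tabular}
\end{center}
In Case I the theorems of \cite{ALN} hold. Except in $PM^{n-2}$, large data also have unique local solutions. In Case II the theorems of \cite{ALN} hold for \eqref{KSP} with \emph{no smallness assumption, on every torus and for all time}, but uniqueness fails for every datum. In Case III there are arbitrarily small data with no solution in the corresponding class. In particular, the existence theorem for \eqref{KSP} is true in $Y^s$ for every real $s$, and in $PM^{n-2}$ for every $n$.

A solution of \eqref{KSP} gives a solution $\phi$ of the equation in \eqref{KS} for $t>0$, but in Case II the mean of $\phi$ may diverge as $t\to0$. We show that this cannot be avoided: the problem \eqref{KS}, mean included, is solvable for all small data if and only if Case I holds.

Case I is handled by a fixed point argument and overlaps with the works above. Our main contributions are Cases II and III. The construction in Case II uses the transfer from high to low frequencies exploited for the Navier-Stokes equations by Bourgain and Pavlovi\'c \cite{BP}. Coiculescu and Palasek \cite{CP} and Cheskidov, Dai and Palasek \cite{CDP} iterated this transfer over infinitely many scales to obtain non-unique solutions which are smooth for $t>0$, and we borrow that mechanism. The closest result is that of Cheskidov and Hou \cite{CH2}; see also \cite{CH1}. They obtain global smooth Navier-Stokes flows for all data in the closure of the smooth functions in certain Besov and Triebel-Lizorkin spaces of negative order. Here we must also deal with linearly growing modes, and with spaces such as $PM^{n/2-1}$, which may have positive order and in which smooth functions are not dense. For the first difficulty we use a Lyapunov-Perron integral. For the second we use waves with random phases; random Fourier series were used to prove norm inflation by Chevyrev \cite{Che}. The nonexistence proof is a variant of the test function method, for which see \cite{GMP}.

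Section \ref{prelim} contains the definitions. The existence theorems are Theorem \ref{thmI}, which opens Section \ref{secI}, and Theorem \ref{thmII}, which opens Section \ref{secII}. Analyticity is Theorem \ref{thmA} in Section \ref{secA}. Section \ref{secN} begins with the nonexistence result, Theorem \ref{thmN}, and ends with the classification, Theorem \ref{thmC}. Section \ref{secR} contains some final comments.

\section{Preliminaries}\label{prelim}

Let $\Lambda=\prod_i(2\pi/L_i)\mathbb{Z}$ and $\Lambda_*=\Lambda\setminus\{0\}$. We write $f=\sum_{k\in\Lambda}\hat f(k)e^{ik\cdot x}$ and $\cF f=\hat f$, and we give $\T^n$ total measure one. The operator $A=\Delta^2+\Delta$ has symbol $\sigma(k)=|k|^4-|k|^2$, and $|D|$ has symbol $|k|$. Data and solutions of \eqref{KSP} are always real and of mean zero.

For $s\in\mathbb{R}$ and $1\le q\le\infty$, the space $FL^s_q$ consists of the real mean-zero distributions with
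\[
\|f\|_{FL^s_q}=\big\||k|^s\hat f(k)\big\|_{\ell^q(\Lambda_*)}<\infty.
\]
We apply this norm to sequences as well. Thus $Y^s=FL^s_1$, $H^s=FL^s_2$ and $PM^s=FL^s_\infty$. On a time interval $[0,T)$ we use the space $\cE^s_q$ with norm
\[
\|\psi\|_{\cE^s_q}=\Big\|\sup_{0\le t<T}|\hat\psi(t,k)|+|k|^4\int_0^T|\hat\psi(t,k)|\,dt\Big\|_{FL^s_q}.
\]
In the notation of \cite{ALN}, $\cE^s_1=\mathcal{Y}^s\cap\mathcal{X}^{s+4}$, and $\cE^s_\infty\subset\mathcal{PM}^s\cap\mathcal{X}^m$ for all $m<s+4-n$.

As in \cite{ALN}, we work with the Duhamel form of \eqref{KSP}. A \emph{mild solution} on $[0,T)$ is a function $\psi\in L^2_{\rm loc}((0,T);H^1)$ such that, for all $k\in\Lambda_*$ and $0\le t<T$,
\begin{equation}\label{mild}
\hat\psi(t,k)=e^{-t\sigma(k)}\hat\psi_0(k)-\frac12\int_0^te^{-(t-\tau)\sigma(k)}\cF[|\nabla\psi|^2](\tau,k)\,d\tau,
\end{equation}
the integral being absolutely convergent. A mild solution in $\cE^s_q$ is continuous from $[0,T)$ to $FL^s_q$ (weak-$*$ continuous if $q=\infty$).

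We say that $\psi$ has \emph{finite energy} if $\nabla\psi\in L^2((0,t)\times\T^n)$ for all $t<T$. In \eqref{KS} the mean of $\phi$ has derivative $-\frac12\int|\nabla\psi|^2$. Hence the finite-energy solutions are exactly those which give solutions of \eqref{KS}, mean included. Since $\int|\hat\psi|^2dt\le\sup_t|\hat\psi|\int|\hat\psi|\,dt$,
\begin{equation}\label{finite}
\text{if } FL^s_q\subset H^{-1},\text{ then every element of $\cE^s_q$ has finite energy.}
\end{equation}

Two indices will matter:
\[
s_c=n-\frac nq-2,\qquad s_*=\frac n2-\frac nq-1.
\]
The first is critical for the scaling $\lambda^2\psi(\lambda^4t,\lambda x)$. The inclusion $FL^s_q\subset H^{-1}$ holds if and only if $q\le2$ and $s\ge-1$, or $q>2$ and $s>s_*$. We distinguish three cases.
\begin{itemize}
\item \emph{Case I:} $FL^s_q\subset H^{-1}$, $s\ge s_c$, and $(n,q,s)\ne(2,2,-1)$.
\item \emph{Case II:} $FL^s_q\not\subset H^{-1}$. That is, either $s<-1$, or $q>2$ and $-1\le s\le s_*$.
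\item \emph{Case III:} $FL^s_q\subset H^{-1}$, and either $s<s_c$ or $(n,q,s)=(2,2,-1)$.
\end{itemize}

Throughout, $a,b>0$ are given, and
\[
\rho(t)=at^{1/4}+bt.
\]
This function is increasing and subadditive. We will use the following standard lemma \cite{Can}.

\begin{lemma}\label{picard}
Let $B$ be a bilinear map on a Banach space with $\|B(x,y)\|\le C\|x\|\|y\|$, and let $4C\|x_0\|<1$. Then the iterates $x_{m+1}=x_0+B(x_m,x_m)$ satisfy $\|x_m\|\le2\|x_0\|$ and converge to a solution of $x=x_0+B(x,x)$.
\end{lemma}

\section{Existence of solutions with data in subspaces of $H^{-1}$}\label{secI}

\begin{theorem}\label{thmI}
Assume Case I.

(a) Let $T<\infty$, or let $T=\infty$ and $\sigma(k)>b|k|$ on $\Lambda_*$. There is $\varepsilon>0$ such that every $\psi_0$ with $\|\psi_0\|_{FL^s_q}<\varepsilon$ has a finite-energy mild solution on $[0,T)$ with $e^{\rho(t)|D|}\psi\in\cE^s_q$.

(b) If $(q,s)\ne(\infty,n-2)$, then every $\psi_0\in FL^s_q$ has such a solution for some $T>0$, and mild solutions in $\cE^s_q$ are unique.
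\end{theorem}

The condition for $T=\infty$ holds for small $b$ when all $L_i<2\pi$. The proof rests on one convolution estimate. For nonnegative sequences on $\Lambda_*$ we abbreviate $|u|_s=\|u\|_{FL^s_q}$.

\begin{lemma}\label{conv}
In Case I, $|u*v|_s\le C|u|_{s+1}|v|_{s+1}$.
\end{lemma}

\begin{proof}
By symmetry we consider only the terms $u(j)v(l)$ with $j+l=k$ and $|j|\le|l|$. Below, $J$ and $K$ are dyadic numbers, and $q'$ is conjugate to $q$.

Suppose first that $|l|\le2|k|$. If $K\le|k|<2K$, then $K/2\le|l|\le4K$. By H\"older's inequality and $s\ge s_c$,
\[
\sum_{|j|\le4K}u(j)\le|u|_{s_c+1}\big\||j|^{1-n/q'}\big\|_{\ell^{q'}(0<|j|\le4K)}\le CK|u|_{s+1}.
\]
Young's inequality on each shell, followed by summation in $\ell^q$ over $K$, bounds these terms.

In the remaining terms $|j|,|l|>|k|$. Call their sum $w(k)$.

Let $q\ge2$, and put $\gamma=s-s_*$. If $\gamma=0$, then $(n,q,s)=(1,2,-1)$, and it suffices to note that $w\le\|u\|_{\ell^2}\|v\|_{\ell^2}$ and $|k|^{-1}\in\ell^2$. If $\gamma>0$, let $u_J$ be the $\ell^q$ norm of $|j|^{s+1}u(j)$ on $J\le|j|<2J$. Then
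\[
\|u\|_{\ell^2(|j|\ge K)}\le CK^{-\gamma}\tilde u_K,\qquad
\tilde u_K=\sum_{J\ge K}(K/J)^\gamma u_J,\qquad \|\tilde u\|_{\ell^q}\le C|u|_{s+1},
\]
and likewise for $v$. By the Cauchy-Schwarz inequality, the $\ell^q$ norm of $|k|^sw$ on $K\le|k|<2K$ is at most $CK^{s+n/q-2\gamma}\tilde u_K\tilde v_K$. The exponent equals $s_c-s\le0$, so we may sum over $K$.

Let $q<2$, and put $U=|k|^{s+1}u$, $V=|k|^{s+1}v$. Since $s\ge-1$ and $s\ge s_c$,
\[
|k|^sw(k)\le|k|^{-s-2}(U*V)(k)\le C|k|^{-n/q'}(U*V)(k).
\]
For $q=1$ we are done. For $1<q<2$, fix $V\in\ell^q$. The weight $|k|^{-n/q'}$ lies in weak $\ell^{q'}$. Hence the map $U\mapsto|k|^{-n/q'}(U*V)$ is of weak types $(1,1)$ and $(q',q')$, with norms at most $C\|V\|_{\ell^q}$. As $1<q<q'$, the Marcinkiewicz theorem shows that it is bounded on $\ell^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
We include the exponential weight in the norm, following \cite{Bae,ALN}. The assumption on $T$ gives
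\[
e^{\rho(t)|k|-t\sigma(k)}\le Ce^{-ct|k|^4}\qquad(0\le t<T,\ k\in\Lambda_*),
\]
with constants which are uniform for $T\le1$. Write \eqref{mild} as $\psi=e^{-tA}\psi_0+B(\psi,\psi)$, and set
\[
\|\psi\|_{\cH^s}=\big\|\,\|e^{\rho(t)|k|}\hat\psi(t,k)\|_{L^2(0,T)}\big\|_{FL^{s+2}_q}.
\]
The norms of $e^{-tA}\psi_0$ in $\cH^s$ and of $e^{\rho|D|}e^{-tA}\psi_0$ in $\cE^s_q$ are at most $C\|\psi_0\|_{FL^s_q}$. If $u_i(k)=|k|\,\|e^{\rho|k|}\hat\psi_i(\cdot,k)\|_{L^2(0,T)}$ for $i=1,2$, then
\[
\int_0^Te^{\rho(t)|k|}\big|\cF[\nabla\psi_1\cdot\nabla\psi_2](t,k)\big|\,dt\le(u_1*u_2)(k).
\]
Subadditivity of $\rho$, Young's inequality in time and Lemma \ref{conv} now give
\begin{equation}\label{bil}
\|B(\psi_1,\psi_2)\|_{\cH^s}+\|e^{\rho|D|}B(\psi_1,\psi_2)\|_{\cE^s_q}\le C|u_1*u_2|_s\le C\|\psi_1\|_{\cH^s}\|\psi_2\|_{\cH^s}.
\end{equation}
Part (a) follows from Lemma \ref{picard} and \eqref{finite}.

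For (b), take $s'=s$ if $q<\infty$. If $q=\infty$, take $s'<s$ still in Case I. In both situations the $\cH^{s'}$ norm of a fixed element of $\cH^s$ tends to zero with $T$. So for small $T$ the Picard iterates converge in $\cH^{s'}$ and are as small there as we wish. From $|j+l|^{s-s'}\le C(|j|^{s-s'}+|l|^{s-s'})$ and Lemma \ref{conv} at the index $s'$, we get $\|B(\psi,\psi)\|_{\cH^s}\le C\|\psi\|_{\cH^{s'}}\|\psi\|_{\cH^s}$. The iterates are therefore bounded in $\cH^s$, and \eqref{bil} applies to their limit.

For uniqueness we use the same estimates with $\rho=0$, for which $\cE^s_q\subset\cH^s$. Two solutions with the same datum satisfy
\[
\|\psi_1-\psi_2\|_{\cH^{s'}}\le C(\|\psi_1\|_{\cH^{s'}}+\|\psi_2\|_{\cH^{s'}})\|\psi_1-\psi_2\|_{\cH^{s'}},
\]
so they agree for a short time. Their Fourier coefficients are continuous, so the argument can be restarted at the last time up to which they agree.
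\end{proof}

\section{Existence of global solutions with data beyond $H^{-1}$}\label{secII}

\begin{theorem}\label{thmII}
Assume Case II, with any $n\ge1$ and any $L_1,\dots,L_n$. For every $\psi_0\in FL^s_q$ and every $\varepsilon>0$ there are infinitely many mild solutions on $[0,\infty)$ with datum $\psi_0$ and
\[
\|\psi\|_{\cE^s_q}\le\|\psi_0\|_{FL^s_q}+\varepsilon.
\]
\end{theorem}

The idea is as follows. A wave of frequency $N$ and amplitude $N\beta(x)$ dies out in a time of order $N^{-4}$. Through the nonlinearity it leaves behind a negative multiple of $\PP\beta^2$. In Case II such waves can be combined so as to be small in $FL^s_q$. We may therefore change the datum of a global solution almost at will while hardly changing its later history. We start near the zero solution and do this infinitely often.

Write $X=FL^s_q$. Errors will be measured in a smaller space $X_1=FL^{s_1}_{q_1}$. If $s<-1$ we take $(q_1,s_1)=(1,-1)$. If $s\ge-1$ we take
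\[
q_1=\begin{cases}q,&q<\infty,\\2n,&q=\infty,\end{cases}\qquad s_1=\frac n2-\frac n{q_1}-\frac14.
\]
In each case $s_1\ge s$ and $q_1\le q$, so $X_1\subset X$. Also $|s_1|\le n$, and trigonometric polynomials are dense in $X_1$.

\subsection{Linear estimates}

Let $r=2n+1$, $\delta\in[0,1]$ and $J\in\Lambda$. For a periodic scalar or vector function $f$, holomorphic in $\{x+iy:|y|<\rho(t)\}$, put
\[
|f|_{t,\delta,J}=\sup_{|y|<\rho(t)}\ \sum_{|\alpha|\le r}\frac{\delta^{|\alpha|}}{\alpha!}\sup_x\big|\partial_x^\alpha\big(e^{-iJ\cdot x}f(x+iy)\big)\big|.
\]
For $\delta=0$ this is the supremum norm. The Leibniz rule and integration by parts give
\begin{gather}
|f\cdot g|_{t,\delta,J+J'}\le|f|_{t,\delta,J}\,|g|_{t,\delta,J'},\label{alg}\\
e^{\rho(t)|k|}|\hat f(k)|\le C(1+\delta|k-J|)^{-r}|f|_{t,\delta,J}.\label{coef}
\end{gather}
For each $y$, the sum over $\alpha$ is invariant under real translations of $f$. Convolution with a kernel therefore multiplies it by at most the $L^1$ norm of the kernel.

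Fix $\lambda\ge1$ such that $\sigma(k)\ne b|k|+\lambda$ for all $k\in\Lambda_*$, and set
\[
\|u\|_{p,\delta}=\big\|e^{\lambda t}|u(t)|_{t,\delta,0}\big\|_{L^p(0,\infty)}.
\]
For $\delta>0$ these norms are equivalent, and they define a Banach space $Z^p$. By \eqref{alg} and H\"older's inequality,
\begin{equation}\label{prod}
\|u\cdot v\|_{1,\delta}\le\|u\|_{p,\delta}\|v\|_{3,\delta}\qquad\text{for }p\in\{\tfrac32,3\};
\end{equation}
when $p=3$ we use the spare factor $e^{-\lambda t}$.

The set $\Omega=\{k\in\Lambda_*:\sigma(k)<b|k|+\lambda\}$ is finite. Let $\cG F$ be the mean-zero function with coefficients
\[
\int_0^te^{-(t-\tau)\sigma(k)}\hat F(\tau,k)\,d\tau\quad(k\notin\Omega),\qquad
-\int_t^\infty e^{-(t-\tau)\sigma(k)}\hat F(\tau,k)\,d\tau\quad(k\in\Omega).
\]
Then $(\partial_t+A)\cG F=\PP F$. We put $\cK=\nabla\cG$.

\begin{lemma}\label{green}
There is a function $\kappa(t)=C|t|^{-1/4}e^{-c|t|}$, independent of $\delta$ and $J$, such that
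\begin{equation}\label{kernel}
e^{\lambda t}|\cK F(t)|_{t,\delta,J}\le\int_0^\infty\kappa(t-\tau)\,e^{\lambda\tau}|F(\tau)|_{\tau,\delta,J}\,d\tau.
\end{equation}
Hence $\|\cK F\|_{p,\delta}\le C_0\|F\|_{1,\delta}$ for $p\in\{\frac32,3\}$, where $C_0=1+\|\kappa\|_{L^{3/2}}+\|\kappa\|_{L^3}$. If $\hat F$ vanishes for $|k|\le K$, then $C_0$ may be replaced by $CK^{-1/3}$.
\end{lemma}

\begin{proof}
Let $|\alpha|\in\{1,2\}$ and $|y|\le\rho(t)$. We claim that
\begin{equation}\label{L1}
e^{\lambda t}\Big\|\sum_{k\in\Lambda_*\setminus\Omega}k^\alpha e^{-t\sigma(k)-k\cdot y}e^{ik\cdot x}\Big\|_{L^1_x}\le Ct^{-|\alpha|/4}e^{-ct}.
\end{equation}
For $t\ge1$ we sum absolute values, using $\sigma(k)-b|k|-\lambda\ge c|k|^4$ off $\Omega$. For $t\le1$, restoring the missing modes costs $O(1)$. By Poisson summation, the full series is a constant times the periodization of a function on $\mathbb{R}^n$ whose Fourier transform, in the variable $\xi=t^{1/4}k$, is
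\[
t^{-|\alpha|/4}\,\xi^\alpha\exp\big(-|\xi|^4+t^{1/2}|\xi|^2-t^{-1/4}y\cdot\xi\big).
\]
Apart from the first factor, these functions are bounded in the Schwartz class. This proves \eqref{L1}.

Now let $|y|<\rho(t)$. For $\tau<t$ write $y=y_1+y_2$ with $|y_1|<\rho(\tau)$ and $|y_2|\le\rho(t-\tau)$. The integrand for the modes outside $\Omega$, evaluated at $x+iy$, is the convolution of $F(\tau,\cdot+iy_1)$ with the kernel in \eqref{L1} for $(t-\tau,y_2)$. For $k\in\Omega$ and $\tau>t$, put $y_1=y-b(\tau-t)k/|k|$. Then $|y_1|<\rho(\tau)$ and
\[
\hat F(\tau,k)e^{ik\cdot(x+iy)}=e^{-b(\tau-t)|k|}\int e^{ik\cdot(x-x')}F(\tau,x'+iy_1)\,dx'.
\]
This mode thus contributes the factor $e^{(\tau-t)(\sigma(k)-b|k|-\lambda)}\le e^{-c(\tau-t)}$. We have proved \eqref{kernel}.

A function with no frequencies in $|k|\le K$ is the convolution of its gradient with a kernel of $L^1$ norm at most $C/K$ (Bernstein's inequality). Using also $|\alpha|=2$, we may then replace $\kappa$ by $C\min(|t|^{-1/4},K^{-1}|t|^{-1/2})e^{-c|t|}$. The norms of this function in $L^3$ and $L^{3/2}$ are at most $CK^{-1/3}$.
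\end{proof}

We also need the sequences
\[
\langle F\rangle(k)=\int_0^\infty e^{\lambda t+\rho(t)|k|}|\hat F(t,k)|\,dt,\qquad
[\psi](k)=\int_0^\infty\big(|\partial_t\hat\psi(t,k)|+|k|^4|\hat\psi(t,k)|\big)\,dt,
\]
and the norm $\tn{\psi}=\|[\psi]\|_X$. Note that $\|\psi\|_{\cE^s_q}\le\tn\psi$. Moreover,
\begin{equation}\label{GF}
[\cG F](k)\le C\langle F\rangle(k).
\end{equation}
Off $\Omega$ this follows from $\sigma(k)\ge c|k|^4$, and on $\Omega$ from $|\cF[\cG F](t,k)|\le e^{-\lambda t}\langle F\rangle(k)$.

\subsection{Random phases}

Let $\Gamma=-\Gamma$ be a finite subset of $\Lambda_*$. Let $g_j$, $j\in\Gamma$, be uniformly distributed on the unit circle, and independent apart from the relation $g_{-j}=\overline{g_j}$. For $\bj=(j_1,\dots,j_d)\in\Gamma^d$ put $g_\bj=g_{j_1}\cdots g_{j_d}$ and $J(\bj)=j_1+\dots+j_d$.

\begin{lemma}\label{random}
Let $S_J=|\Gamma|^{-d/2}\sum_{J(\bj)=J}c_\bj g_\bj$, where the $c_\bj$ are constants with $|c_\bj|\le1$. For $1\le m<\infty$,
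\[
(\mathbf{E}|S_0|^m)^{1/m}\le C_{d,m},\qquad(\mathbf{E}|S_J|^m)^{1/m}\le C_{d,m}|\Gamma|^{-1/2}\quad\text{if }J\ne0.
\]
\end{lemma}

\begin{proof}
We may take $m$ even. Each term in the expansion of $|S_J|^m$ involves $m$ blocks of $d$ indices, and each block has sum $\pm J$. Its expectation vanishes unless the $md$ indices can be matched in pairs $(j,-j)$. Each matching allows at most $|\Gamma|^{md/2}$ choices of the indices, which gives the first bound.

If $J\ne0$, every block is joined to another block by some pair. The resulting graph on the blocks has no isolated vertex, so it has a spanning forest with at least $m/2$ edges. By removing leaves one at a time, we see that the block sums determine the indices on these edges from the other indices. At most $|\Gamma|^{md/2-m/2}$ choices remain.
\end{proof}

\subsection{Changing the datum of a global solution}

Call a mild solution $\psi$ on $[0,\infty)$ \emph{admissible} if
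\[
\psi(0)\in X_1,\qquad\tn\psi<\infty,\qquad\nabla\psi\in Z^{3/2}\cap Z^3,\qquad\|\nabla\psi\|_{3/2,0}<\frac1{4C_0}.
\]
The zero solution is admissible.

\begin{lemma}\label{step}
Let $\psi$ be admissible, let $\beta$ be a real trigonometric polynomial, and let $h=\PP\beta^2$. For all large $N$ there is an admissible solution $\psi'=\psi+\theta(t)h+W+v$ with the following properties.
\begin{enumerate}
\item[(i)] $\theta$ is decreasing, $\theta(0)=1$, and $0<\theta(t)\le e^{-N^4t}$.
\item[(ii)] $W$ has frequencies in $N/2\le|k|\le3N$, and $\tn W\le C_1\|\hat\beta\|_{\ell^1(\Lambda)}$ with $C_1$ independent of $\psi$, $\beta$ and $N$. If $s<-1$, then $\tn W\to0$ as $N\to\infty$.
\item[(iii)] $\tn v+\|\nabla(\psi'-\psi)\|_{3/2,0}\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unless we say otherwise, constants may depend on $\psi$ and $\beta$, but not on $N$.

\emph{Step 1: the ansatz.} If $s\ge-1$, let $\Gamma=\{j\in\Lambda:N\le|j|\le2N\}$. If $s<-1$, let $\Gamma$ be one pair $\{j,-j\}$ from this set. Define
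\[
G=\frac{\nu}{|\Gamma|^{1/2}}\sum_{j\in\Gamma}g_je^{-t\sigma(j)+ij\cdot x},\qquad
\theta=\frac{\nu^2}{|\Gamma|}\sum_{j\in\Gamma}\frac{|j|^2}{4\sigma(j)}e^{-2t\sigma(j)},
\]
with $\nu>0$ chosen so that $\theta(0)=1$. Then $\nu$ is comparable to $N$, (i) holds, and
\begin{equation}\label{cancel}
(\partial_t+A)G=0,\qquad\theta'=-\frac12\int|\nabla G|^2\,dx.
\end{equation}
Put $W=\beta G$. For large $N$ we have $[W]\le CN|\Gamma|^{-1/2}\,|\hat\beta|*\mathbf{1}_\Gamma$, and hence
\[
\tn W\le C\|\hat\beta\|_{\ell^1}N^{s+1}|\Gamma|^{1/q-1/2},
\]
with $C$ independent of $\psi$ and $\beta$. The total power of $N$ is $s+1<0$ if $s<-1$, and $s-s_*\le0$ otherwise. This proves (ii) for every choice of the phases.

Let $U=W+\theta h$. By \eqref{cancel}, the residual $(\partial_t+A)U+\nabla\psi\cdot\nabla U+\frac12|\nabla U|^2$ differs by a function of $t$ alone from $R=R_0+R_1$, where
\begin{align*}
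R_0&=\tfrac12\beta^2\,\PP|\nabla G|^2+\big(A(\beta G)-\beta AG\big),\\
R_1&=\theta Ah+\tfrac12\big(|\nabla U|^2-\beta^2|\nabla G|^2\big)+\nabla\psi\cdot\nabla U.
\end{align*}
Therefore $\psi'=\psi+U+v$, with $v=-\cG F$, solves the equation provided that
\[
F=R-\nabla(\psi+U)\cdot\cK F+\tfrac12\cK F\cdot\cK F.
\]
Since $\|u\|_{p,\delta}\le\|u\|_{p,0}+\delta\|u\|_{p,1}$, we can fix $\delta_0>0$ with $C_0\|\nabla\psi\|_{3/2,\delta_0}\le\frac12$. For $0<\delta\le\delta_0$, the operator $\cL=(I+\nabla\psi\cdot\cK)^{-1}$ is then given by a Neumann series and has norm at most $2$ for $\|\cdot\|_{1,\delta}$. We must find a fixed point of
\[
\Phi(F)=\cL\big(R-\nabla U\cdot\cK F+\tfrac12\cK F\cdot\cK F\big).
\]

\emph{Step 2: the fixed point.} From now on $\|\cdot\|_p$ means $\|\cdot\|_{p,1/N}$. With probability tending to one,
\begin{equation}\label{event1}
\|G(0)\|_{L^\infty}\le N\log N.
\end{equation}
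Indeed, at a given point $|G(0,x)|>\frac12N\log N$ has probability at most $2e^{-c\log^2N}$, by Hoeffding's inequality. We apply this on a grid of mesh $N^{-n-1}$ and use $|\nabla G(0)|\le CN^{2+n/2}$.

The function $\partial^\alpha G(t,\cdot+iy)$ is obtained from $G(0)$ by the multiplier $(ik)^\alpha\chi(k/N)e^{-t\sigma(k)-k\cdot y}$, where $\chi$ is a smooth cutoff to an annulus. By rescaling and Poisson summation, for $|y|\le\rho(t)$ its kernel has $L^1$ norm at most $C_\alpha N^{|\alpha|}e^{-cN^4t}$. For any fixed trigonometric polynomial $\beta_1$, \eqref{event1} therefore gives
\[
e^{\lambda t}|\beta_1\partial^\alpha G(t)|_{t,1/N,0}\le CN^{1+|\alpha|}(\log N)\,e^{-cN^4t}.
\]
The commutator in $R_0$ has at most three derivatives on $G$, and no term of $R_1$ contains two factors $\nabla G$. Integrating in time, and using \eqref{prod} for $\nabla\psi\cdot\nabla U$, we find
\[
\|\nabla U\|_{3/2}+\|R_1\|_1\le CN^{-2/3}\log N,\qquad\|R_0\|_1\le C\log^2N.
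\]

Although $R_0$ is not small, its low frequencies are. Let $K=N^{1/(4n)}$ and $|k|\le2K$. The commutator does not contribute to $\hat R_0(t,k)$, which is a fixed linear combination of coefficients of $|\nabla G|^2$ at frequencies $0<|J|<N$. These vanish if $\Gamma$ is a pair. Otherwise Lemma \ref{random} gives $\mathbf{E}|\hat R_0(t,k)|\le CN^{4-n/2}e^{-cN^4t}$. Thus $\sum_{|k|\le2K}\langle R_0\rangle(k)$ has expectation $O(N^{-1/4})$, and with probability tending to one,
\begin{equation}\label{event2}
\sum_{|k|\le2K}\langle R_0\rangle(k)\le N^{-1/8}.
\end{equation}
Assume \eqref{event1} and \eqref{event2}. Split $R_0$ with a smooth frequency cutoff equal to one for $|k|\le K$ and to zero for $|k|\ge2K$. Lemma \ref{green} gives $\|\cK R_0\|_p\le CN^{-1/8}+CK^{-1/3}\log^2N$ for $p\in\{\frac32,3\}$. With $\eta=N^{-1/(16n)}$ and $N$ large, we conclude that
\[
\|\nabla U\|_{3/2}+\|R_1\|_1+\|\cK R_0\|_{3/2}+\|\cK R_0\|_3\le\eta.
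\]

On the ball $\|F-R_0\|_1\le3\eta$ we have $\|\cK F\|_{3/2}+\|\cK F\|_3\le C\eta$. Also,
\[
\Phi(F)-R_0=\cL\big(R_1-\nabla\psi\cdot\cK R_0-\nabla U\cdot\cK F+\tfrac12\cK F\cdot\cK F\big).
\]
By \eqref{prod}, this has norm at most $2\eta+C\eta^2$, and $\Phi$ has Lipschitz constant $C\eta$ on the ball. So $\Phi$ has a real fixed point $F$ there, and $\|\nabla(\psi'-\psi)\|_{3/2,0}\le C\eta$.

Let $F_*$ be the result of applying $\Phi$ to $R_0$ exactly $16nr$ times. Then $\|F-F_*\|_1\le C\eta N^{-r}$, so by \eqref{coef},
\begin{equation}\label{rem}
\langle F-F_*\rangle(k)\le C\eta(1+|k|)^{-r}.
\end{equation}

\emph{Step 3: the Fourier coefficients of $F_*$.} The function $F_*$ is defined for all values of the phases, and is a polynomial in them. Say that a random function $u$, depending on $N$, is of class $\cP^p$ if
\[
u=\sum_{d=0}^{d_0}|\Gamma|^{-d/2}\sum_{\bj\in\Gamma^d}g_\bj u_\bj,\qquad
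e^{\lambda t}|u_\bj(t)|_{t,\delta_0,J(\bj)}\le\omega(t)\quad\text{for all }\bj.
\]
Here $u_\bj$ and $\omega$ are deterministic, and $d_0$ and $\|\omega\|_{L^p(0,\infty)}$ are bounded independently of $N$.

By inspection, $\nabla\psi\in\cP^3$, $\nabla U\in\cP^{3/2}$ with $\omega=CN^2e^{-cN^4t}$, and both $R_0$ and $R_1-\nabla\psi\cdot\nabla U$ lie in $\cP^1$ with $\omega=CN^4e^{-cN^4t}$. By \eqref{alg}, the product of an element of $\cP^{3/2}$ or $\cP^3$ with an element of $\cP^3$ lies in $\cP^1$. By \eqref{kernel}, $\cK$ maps $\cP^1$ to $\cP^3$. Finally, $\nabla\psi\cdot\cK$ preserves the degree and replaces $\omega$ by $|\nabla\psi(t)|_{t,\delta_0,0}\,(\kappa*\omega)(t)$, whose $L^1$ norm is at most $\frac12\|\omega\|_{L^1}$. So $\cL$ preserves $\cP^1$. It follows that $F_*\in\cP^1$.

Let $\Xi$ be the set of nonzero sums of at most $d_0$ elements of $\Gamma$. Group the terms of $\hat F_*(t,k)$ according to $J(\bj)$. Then \eqref{coef}, Lemma \ref{random} and Minkowski's inequality give
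\begin{equation}\label{moment}
\big(\mathbf{E}\,\langle F_*\rangle(k)^{q_1}\big)^{1/q_1}\le C(1+|k|)^{-r}+C|\Gamma|^{-1/2}\sum_{J\in\Xi}(1+|k-J|)^{-r}.
\end{equation}
The first term on the right is a fixed element of $X_1$. For the second, we use $|k|^{s_1}\le C|J|^{s_1}(1+|k-J|)^n$ and $r-n>n$. By Young's inequality its $X_1$ norm is at most $C|\Gamma|^{-1/2}\|\mathbf{1}_\Xi\|_{X_1}$. If $\Gamma$ is a pair, this is $O(N^{-1})$. Otherwise it is at most $CN^{-n/2}N^{s_1+n/q_1}=CN^{-1/4}$. Summing \eqref{moment}, we obtain
\[
\mathbf{E}\,\big\|\mathbf{1}_{|k|>\log N}\langle F_*\rangle\big\|_{X_1}^{q_1}\to0.
\]

We can thus choose the phases, for each large $N$, so that \eqref{event1} and \eqref{event2} hold and $\|\mathbf{1}_{|k|>\log N}\langle F_*\rangle\|_{X_1}\to0$. By \eqref{rem}, the same limit holds for $F$. For $|k|\le\log N$, \eqref{event2} and \eqref{coef} give $\langle F\rangle(k)\le\langle R_0\rangle(k)+C\|F-R_0\|_1\le C\eta$. Hence $\|\langle F\rangle\|_{X_1}\to0$.

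By \eqref{GF}, $\|[v]\|_{X_1}\to0$. This completes (iii) and shows that $\psi'(0)\in X_1$. Since $\nabla U$ and $\cK F$ belong to $Z^{3/2}\cap Z^3$, the function $\psi'$ is a mild solution, and it is admissible for large $N$.
\end{proof}

When $s=s_*$ the wave $W$ need not be small. We remedy this by sharing its task among many frequencies, as in \cite{BP}.

\begin{lemma}\label{change}
Let $\psi$ be admissible, $h\in X_1$ and $\varepsilon>0$. There are an admissible $\psi'$ and a sequence $e\ge0$ with $\|e\|_X<\varepsilon$ such that
\[
\|\psi'(0)-\psi(0)-h\|_X<\varepsilon,\qquad\|\nabla(\psi'-\psi)\|_{3/2,0}<\varepsilon,\qquad[\psi'-\psi]\le|\hat h|+e.
\]
\end{lemma}

\begin{proof}
It suffices to treat a dense set of $h$. If $h$ is a trigonometric polynomial, then $\PP(c+h/2c)^2=h+\PP h^2/4c^2\to h$ as $c\to\infty$. So we may assume that $h=\PP\beta^2$ for a real trigonometric polynomial $\beta$. By Lemma \ref{step}(i), $[\theta h](k)\le(1+N^{-4}|k|^4)|\hat h(k)|$. If $s<-1$, one application of that lemma finishes the proof.

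If $s\ge-1$, then $q>2$. Apply Lemma \ref{step} $M$ times in succession, with $\beta/\sqrt M$ in place of $\beta$ and with frequencies satisfying $N_{i+1}>6N_i$. The waves $W_i$ have disjoint spectra, so
\[
\tn{W_1+\dots+W_M}\le C_1M^{1/q-1/2}\|\hat\beta\|_{\ell^1}.
\]
First choose $M$ to make this less than $\varepsilon/2$. Then choose the $N_i$ successively, so large that the other errors add up to less than $\varepsilon/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmII}}

Apply Lemma \ref{change} to the zero solution, with a small $h\ne0$ and a tolerance less than $\|h\|_X$. This gives a nonzero admissible solution $\psi^0$ with $\tn{\psi^0}<\varepsilon/4$, for which $\gamma=\|\nabla\psi^0\|_{3/2,0}>0$ is as small as we please. Let $\varepsilon_j=2^{-j}\min(\varepsilon/4,\gamma/2)$ for $j\ge1$, and let $f_j$ be the part of $\psi_0$ with frequencies $j-1<|k|\le j$.

We define admissible solutions $\psi^j$ inductively, writing
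\[
d_j=\psi^j(0)-(f_1+\dots+f_j)\in X_1.
\]
Given $\psi^{j-1}$, let $\psi^j$ and $e_j$ be provided by Lemma \ref{change} with $h=f_j-d_{j-1}$ and tolerance $\varepsilon_j$. Then $\|d_j\|_X<\varepsilon_j$ for $j\ge1$. Since the $f_j$ have disjoint spectra,
\[
[\psi^0]+\sum_{j\ge1}[\psi^j-\psi^{j-1}]\le[\psi^0]+|\hat\psi_0|+\sum_{j\ge1}\big(|\hat d_{j-1}|+e_j\big).
\]
The right side has $X$ norm at most $\|\psi_0\|_X+\varepsilon$. So each $\hat\psi^j(\cdot,k)$ converges in $W^{1,1}(0,\infty)$. The limit $\psi$ satisfies $\psi(0)=\psi_0$ and $\tn\psi\le\|\psi_0\|_X+\varepsilon$. The gradients also converge in $\|\cdot\|_{3/2,0}$, and
\begin{equation}\label{distinct}
\gamma/2\le\|\nabla\psi\|_{3/2,0}\le2\gamma.
\end{equation}

Let $\tau>0$. Uniformly in $j$, we have $\sup_t|\hat\psi^j(t,k)|\le C|k|^{-s}$ and, by \eqref{coef}, $\|\hat\psi^j(\cdot,k)\|_{L^{3/2}(\tau,\infty)}\le Ce^{-\rho(\tau)|k|}$. Interpolating,
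\begin{equation}\label{interp}
\|\hat\psi^j(\cdot,k)\|_{L^p(\tau,\infty)}\le C(1+|k|)^{|s|}e^{-3\rho(\tau)|k|/(2p)},\qquad\tfrac32\le p<\infty,
\end{equation}
and the same bound holds for $\psi$. Taking $p=2$, we see by dominated convergence that $\nabla\psi^j\to\nabla\psi$ in $L^2((\tau,\infty)\times\T^n)$. Hence, for $k\in\Lambda_*$ and almost every $t>0$,
\begin{equation}\label{ode}
\partial_t\hat\psi(t,k)+\sigma(k)\hat\psi(t,k)=-\tfrac12\cF[|\nabla\psi|^2](t,k).
\end{equation}
The left side belongs to $L^1(0,\infty)$, so the right side does too. Thus \eqref{mild} holds, with an absolutely convergent integral. By \eqref{distinct}, letting $\gamma\to0$ produces infinitely many different solutions. \qed

\section{Analyticity}\label{secA}

A periodic function has radius of analyticity at least $\rho$ if its Fourier coefficients are bounded by $e^{-\rho|k|}$ times a polynomial. For the solutions of Theorem \ref{thmI} such a bound is part of the statement.

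Let $\psi$ be one of the solutions constructed for Theorem \ref{thmII}, and let $\tau>0$. Summing \eqref{interp} with $p=4$ gives $\nabla\psi\in L^4((\tau,\infty);L^\infty)$. By \eqref{ode}, and \eqref{interp} with $p=2$, we then have $\|\partial_t\hat\psi(\cdot,k)\|_{L^2(\tau,\infty)}\le C_\tau$ for all $k$. Consequently, for every $t\ge\tau$,
\[
|\hat\psi(t,k)|^2\le2\|\hat\psi(\cdot,k)\|_{L^2(\tau,\infty)}\|\partial_t\hat\psi(\cdot,k)\|_{L^2(\tau,\infty)}\le C_\tau(1+|k|)^{|s|}e^{-3\rho(\tau)|k|/4}.
\]
The radius of analyticity at time $\tau$ is therefore at least $\frac38\rho(\tau)$. Section \ref{secII} placed no restriction on $a$ and $b$, so we may carry out the construction with $3a$ and $3b$. In both cases, smoothness in time follows from the equation. We have proved the following.

\begin{theorem}\label{thmA}
The solutions of Theorem \ref{thmI} are smooth for $t>0$, and $\psi(t)$ has radius of analyticity at least $at^{1/4}+bt$. For any $a,b>0$, the solutions of Theorem \ref{thmII} can be chosen with the same properties.

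In particular, since every real mean-zero distribution on $\T^n$ lies in some $Y^s$ with $s<-1$, every such distribution is the datum of infinitely many global mild solutions which are analytic at all positive times.
\end{theorem}

\section{Nonexistence of solutions with finite energy}\label{secN}

\begin{theorem}\label{thmN}
In Cases II and III there is $f\in FL^s_q$ such that no positive multiple of $f$ has a finite-energy mild solution on any time interval. For $n\ge3$ there is a datum in $PM^{n-2}$ with no such solution. For $n=1$, a datum has such a solution if and only if it belongs to $H^{-1}$.
\end{theorem}

We first derive three necessary conditions. For $0<r\le1$ let
\[
Q(r)=r^2\sum_{k\in\Lambda_*}e^{-r^2|k|^2}\hat\psi_0(k).
\]

\begin{lemma}\label{nec}
Suppose that the distribution $\psi_0$ has a finite-energy mild solution.
\begin{enumerate}
\item For some $C$, $\sum_{k\in\Lambda_*}|k|^{-2}(|\hat\psi_0(k)|-C)_+^2<\infty$.
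\item $\liminf_{r\to0}Q(r)\ge-C_n$, where $C_n$ depends only on $n$.
\item If $n=2$ and $\int_0^1Q(r)^2\,dr/r<\infty$, then $Q(r)=O(|\log r|^{-1/4})$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T\in(0,1]$ inside the interval of existence, and let $\mu=\frac12|\nabla\psi|^2$. Double integrals are over $(0,T)\times\T^n$.

For large $|k|$ and $t\le|k|^{-4}$, \eqref{mild} gives $|\hat\psi(t,k)|\ge e^{-1}|\hat\psi_0(k)|-\iint\mu$. Since $\sum_k|k|^2\int_0^T|\hat\psi|^2dt<\infty$, (1) follows.

Next put $R=(r^4+t)^{1/4}$ and
\[
\zeta(t,x)=\sum_{k\in\Lambda}e^{-R^2|k|^2+ik\cdot x},\qquad V=\nabla\Delta\zeta+\nabla\zeta-\frac{\nabla\zeta}{2R^2}.
\]
The function $\zeta$ has mean one, and is a constant multiple of the periodization of $R^{-n}e^{-|x|^2/4R^2}$. Since $\zeta_t=\Delta\zeta/2R^2$, we have $\zeta_t-A\zeta=-\operatorname{div}V$. Multiply \eqref{ode} by $e^{-R^2|k|^2}$, sum over $k$, and integrate in time. This gives
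\[
\iint\mu\zeta=r^{-2}Q(r)+\iint\nabla\psi\cdot V+\iint\mu-\sum_{k\in\Lambda_*}e^{-R(T)^2|k|^2}\hat\psi(T,k).
\]
The last two terms are bounded independently of $r$. With $M(r)=r^2\iint\mu\zeta$ and $I(r)=r^2\iint\nabla\psi\cdot V$, we have
\begin{equation}\label{MQI}
M(r)=Q(r)+I(r)+O(r^2).
\end{equation}

We claim that $\int|V|^2/\zeta\,dx\le CR^{-6}$, with $C$ depending only on $n$. The Cauchy-Schwarz inequality, applied to the sum over periods, reduces this to the same bound for a single Gaussian on $\mathbb{R}^n$. There it follows by scaling, since $R\le2$. Now $\int_0^TR^{-6}dt\le2r^{-2}$, so a second use of the Cauchy-Schwarz inequality gives
\begin{equation}\label{IM}
|I(r)|\le C\sqrt{M(r)}.
\end{equation}
Thus $Q\ge M-C\sqrt M-O(r^2)\ge-C^2/4-O(r^2)$, which is (2).

Let $n=2$. Then $\|V(t)\|_{L^2}\le CR^{-4}$, and so
\[
|I(r)|\le Cr^2\int_0^T\frac{\|\nabla\psi(t)\|_{L^2}}{r^4+t}\,dt.
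\]
By Hilbert's inequality in the variable $r^4$, $I\in L^2(dr/r)$. Under the hypothesis of (3), \eqref{MQI} then shows that $M\in L^2(dr/r)$. Both $R$ and $r^2/R^2$ are nondecreasing in $r$. Hence so is $r^2\zeta$, and therefore so is $M$. It follows that
\[
M(r)^2|\log r|\le\int_r^1M(r')^2\,\frac{dr'}{r'}\le C.
\]
Together with \eqref{MQI} and \eqref{IM}, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
If $n=1$, then $\sum|k|^{-2}<\infty$, so Lemma \ref{nec}(1) forces $\psi_0\in H^{-1}$. The converse is Theorem \ref{thmI}(b). Case III does not occur for $n=1$, so this settles that dimension.

Let $n\ge2$. Since $s_c-s_*=\frac n2-1$, in Cases II and III one of the following three situations occurs.

Suppose that $s<-1$. Fix $k_0\in\Lambda_*$, let $\hat f(k)=|k|$ for $k=\pm2^jk_0$, $j\ge1$, and let $\hat f=0$ elsewhere. Then $f\in FL^s_q$, and its positive multiples violate (1).

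Suppose that $s<s_c$. Let $\hat f(k)=-|k|^{\alpha-n}$ with $2<\alpha<2+s_c-s$. Then $f\in FL^s_q$, and for this datum $Q(r)\le-cr^{2-\alpha}$ when $r$ is small. Its positive multiples violate (2). For $\alpha=2$ the same formula defines an element of $PM^{n-2}$, a large multiple of which violates (2); this proves the second assertion of the theorem.

Suppose finally that $n=2$ and $s=s_c=-2/q$. Let
\[
\hat f=\sum_{j\ge1}2^{-j}\mathbf{1}_{\{N_j\le|k|\le2N_j\}},\qquad N_j=\exp(32^j).
\]
The $j$th term has norm $O(2^{-j})$ in $FL^s_q$. Moreover, $0\le Q(r)\le C\sum_j2^{-j}(rN_j)^2e^{-(rN_j)^2}$, so $Q\in L^2(dr/r)$. But for $r=1/N_j$ with $j$ large, $Q(r)\ge c2^{-j}$, whereas $|\log r|^{-1/4}=2^{-5j/4}$. The positive multiples of $f$ violate (3).
\end{proof}

Theorems \ref{thmI}, \ref{thmII}, \ref{thmA} and \ref{thmN}, together with \eqref{finite}, give the classification.

\begin{theorem}\label{thmC}
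Let $n\ge1$, $s\in\mathbb{R}$, $1\le q\le\infty$ and $0<T<\infty$.

(a) All sufficiently small data in $FL^s_q$ have a mild solution of \eqref{KSP} in $\cE^s_q$ if and only if Case I or Case II holds.

(b) All sufficiently small data in $FL^s_q$ have a finite-energy mild solution, that is, a solution of \eqref{KS}, if and only if Case I holds.

Whenever these conditions hold, the solutions can be taken analytic at positive times.
\end{theorem}

\section{Concluding remarks}\label{secR}

The space $Y^{-1}$ of \cite{ALN} lies a full derivative above scaling, yet it is the exact limit in the Wiener scale both for uniqueness and for solvability with a prescribed mean. In the pseudomeasure scale, the bound $s>-\frac12$ of \cite{ALN} for $n=1$ is sharp in the same two senses, while for $n=2$ the sharp bound is $s>0$. Theorem \ref{thmN} also shows that the exclusion of $PM^{n-2}$ from Theorem \ref{thmI}(b) is necessary.

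Theorem \ref{thmII} applies to smooth data, but it does not decide whether the classical solution with such data is global when $n\ge2$. The solutions we construct are fed by arbitrarily high frequencies as $t\to0$, and need not coincide with the classical one. Similarly, the data of Theorem \ref{thmN} in Case III do have global analytic mild solutions, by Theorem \ref{thmA}. Those solutions have infinite energy and do not belong to $\cE^s_q$.

\end{document}
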